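# Exact depinning thresholds in a system of pinned swarmalators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how hard a ring of pinned swarmalators can be driven before it must move. For strong attractive coupling $K$ and large populations, the answer is exactly $2/\pi$ times the pinning strength, whatever the value of $K$. We prove this over all equilibria, with an error of at most $2/N$ for $N$ swarmalators. For repulsive coupling we derive the stability boundary of the split phase wave, $2|K|E(4E^2-1)=1$, where $E$ is the drive, and we correct the published formula for its order parameter. We also find the drive $2/\sqrt3$ at which complete asynchrony of the moving population becomes possible, and we solve the undriven sync state in closed form.

## I. Introduction

Swarmalators are oscillators whose phases and positions influence each other [1]. They serve as models of microswimmers, driven colloids and magnetic domain walls, and on a ring they are simple enough to analyze [2,3]. Real media contain defects, so it is natural to ask what force makes a pinned population flow.

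Sar, Ghosh and O'Keeffe introduced a model for this question [4]. They found three static states (the phase wave, the split phase wave and sync) and several unsteady ones. They derived the boundaries of the phase wave. The depinning of the other two static states, and the stability of the unsteady "active async" state, were left to numerics. Later work solved the case $N=2$ [5] and explored uncorrelated pinning sites [6]. To our knowledge, the large-$N$ boundaries have remained open.

The model descends from the charge density wave model of Strogatz, Marcus, Westervelt and Mirollo [7], whose coherent state slides under any nonzero drive. Saunders *et al.* extended that model to other pinning forces [8]. For continuous forces, they found that the depinning threshold vanishes at strong coupling.

We show that swarmalators behave differently. Under attractive coupling their threshold never falls below $2/\pi$, and at strong coupling it equals $2/\pi$. We also treat the split phase wave and the async state. As in Refs. [4,7], our starting point is the second variation of a potential. The main new step is to use it to bound every stable equilibrium at once, without solving for any of them.

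## II. Model

The equations of Ref. [4], with unit pinning strength and drive $E\ge0$, are

$$\dot x_j=E-\sin(x_j-\alpha_j)+\frac KN\sum_l\sin(x_l-x_j)\cos(\theta_l-\theta_j),$$

$$\dot\theta_j=E-\sin(\theta_j-\alpha_j)+\frac KN\sum_l\sin(\theta_l-\theta_j)\cos(x_l-x_j).$$

The pinning sites are $\alpha_j=2\pi j/N$ unless we say otherwise. Brackets denote population averages, and the order parameters are $W_\pm=S_\pm e^{i\Phi_\pm}=\langle e^{i(x\pm\theta)}\rangle$. We set

$$u=x-\alpha=p+q,\qquad v=\theta-\alpha=p-q,$$

$$\xi=2p+2\alpha-\Phi_+,\qquad \eta=2q-\Phi_-,\qquad h=\tfrac12KS_+,\qquad k=\tfrac12KS_-.$$

Thus $\langle e^{i\xi}\rangle=S_+$ and $\langle e^{i\eta}\rangle=S_-$. We also abbreviate

$$F=\sin p\cos q,\qquad P=\cos p\cos q,\qquad R=\sin p\sin q.$$

The model becomes

$$\dot p=E-F-h\sin\xi,\qquad \dot q=-\cos p\sin q-k\sin\eta. \tag{1}$$

This is a gradient flow with potential

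$$H=-\langle Ep+P\rangle-\tfrac K8\,(S_+^2+S_-^2).$$

At an equilibrium $\langle F\rangle=E$, and therefore

$$\langle P\rangle^2+E^2=|\langle e^{ip}\cos q\rangle|^2\le\langle\cos^2q\rangle\le1. \tag{2}$$

The second variation of $H$ in the direction $(\delta p,\delta q)=(f,g)$ is

$$Q=\big\langle (f,g)L(f,g)^T\big\rangle-K|\langle fe^{i\xi}\rangle|^2-K|\langle ge^{i\eta}\rangle|^2,\qquad
L=\begin{pmatrix}P+2h\cos\xi&-R\\-R&P+2k\cos\eta\end{pmatrix}. \tag{3}$$

We call an equilibrium *stable* if $Q\ge0$, meaning that it has no growing mode. Equation (3) has two consequences.

**(a)** For $K>0$, stability forces $L_j\ge0$ for every $j$. Adding the values of $Q$ at $(\cos\xi,0)$ and $(\sin\xi,0)$ also gives

$$\langle P\rangle+KS_+^2\ \ge\ K\big(\langle\cos^2\xi\rangle^2+\langle\sin^2\xi\rangle^2\big)\ \ge\ K/2. \tag{4}$$

**(b)** For $K<0$, an equilibrium is stable if every $L_j\ge0$. Conversely, at most four of the $L_j$ can have a negative eigenvalue at a stable equilibrium. Indeed, five negative directions have a nonzero combination satisfying the four real conditions $\langle fe^{i\xi}\rangle=\langle ge^{i\eta}\rangle=0$.

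We define the *depinning threshold* $E_{\rm dep}(K)$ as the supremum of the drives that admit a stable equilibrium.

Above $E_{\rm dep}$, almost every trajectory slides, in the sense that $\langle p\rangle\to\infty$. To see this, unwrap only the coordinate $\sum_j(u_j+v_j)$, so that $H$ is single valued. If $H$ stays bounded, the trajectory is precompact. By Łojasiewicz's theorem for analytic gradient flows [9], it then converges to an equilibrium. The initial conditions converging to unstable equilibria have measure zero, by the center-stable manifold theorem [10] and a countable covering. All other trajectories have $H\to-\infty$, and hence $\langle p\rangle\to\infty$.

## III. No driving $E=0$

**Sync state.** The self-consistency integral for this state was evaluated numerically in Refs. [4,5]. It has a closed form.

Take $N\to\infty$, $x=\theta$ and $\Phi_+=0$, and put each swarmalator in the deepest well of $-\cos(x-\alpha)-\frac h2\cos2x$. This is the potential of a Stoner–Wohlfarth particle [11]. By symmetry it suffices to treat $0<\alpha<\pi/2$. The well is then the unique root $x\in(0,\alpha)$ of

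$$\frac{\sin\alpha}{\sin x}-\frac{\cos\alpha}{\cos x}=2h.$$

As $\alpha$ increases, $2x$ increases from $0$ to $t_0=2\arcsin\min\{1,1/(2h)\}$. The inverse map is explicit: $\alpha=x+\arcsin(h\sin2x)$. Changing variables in $S_+=\frac2\pi\int_0^{\pi/2}\cos2x\,d\alpha$ gives

$$S_+=\frac{\sin t_0}{\pi}+\frac{2}{\pi h}\Big[\mathcal E(t_0,h)-(1-h^2)\mathcal F(t_0,h)\Big],\qquad K=\frac{2h}{S_+}. \tag{5}$$

Here $\mathcal F$ and $\mathcal E$ are the incomplete elliptic integrals of the first and second kinds with modulus $h$. Equation (5) parametrizes the branch by $h>0$, starting from $K=2$ as $h\to0$.

## IV. Driving $E>0$

We first list the results and then take the states in turn. For $K<0$ define

$$E_-(K)=\begin{cases}\sqrt{1-K^2},&|K|\le1/\sqrt2,\\[2pt] \text{the root }E>\tfrac12\text{ of }\ 2|K|E(4E^2-1)=1,&|K|\ge1/\sqrt2.\end{cases} \tag{6}$$

1. **Split phase wave.** Let $K<0$. For even $N\ge6$, a stable phase wave or balanced split phase wave exists exactly when $E\le E_-(K)$. As $N\to\infty$, no stable state with $S_+\to0$ exists beyond this curve.
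2. **Active async.** For $1/\sqrt2<E<2/\sqrt3$, no solution has $S_\pm\to0$ as $t\to\infty$. For $E\ge2/\sqrt3$, the continuum model has stationary distributions with $S_\pm=0$. For $E\ge\sqrt{3/2}$, we give one that has a growing mode if and only if $K>0$.
3. **Phase wave.** For $0\le K\le\frac12$ and $N\ge5$, $E_{\rm dep}=\sqrt{1-K^2/4}$. For $-1/\sqrt8\le K<0$, $E_{\rm dep}\to\sqrt{1-K^2}$ as $N\to\infty$.
4. **Sync state (main result).** For every $N$ and every $K\ge3.2$,

$$\boxed{\ \frac2\pi\ \le\ E_{\rm dep}(K)\ \le\ \frac2\pi+\frac2N.\ } \tag{7}$$

The lower bound in (7) holds for all $K\ge0$.

### Split phase wave

Let $K<0$ and let $N\ge6$ be even. In a *balanced* wave, $p_j=p$ for all $j$ and $q_j=\pm q$ with $0<q<\pi/2$. Each sign is taken by half the population, in any order. Then $W_+=0$ and $W_-=S:=\cos2q$. The equilibrium conditions are

$$\sin p\cos q=E,\qquad \cos p=|K|S\cos q. \tag{8}$$

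Eliminating $p$ gives

$$K^2S^2(1+S)^2-2(1+S)+4E^2=0. \tag{9}$$

This quartic replaces the cubic $K^2S^3+K^2S^2-2+2E^2=0$ of Ref. [4], whose root is also quoted in Ref. [5]. The cubic rests on the ansatz $p=\arcsin E$, which violates (8) when $E>0$ and $q\ne0$. The two equations agree only at $E=0$ or $S=1$.

Substituting (8) into (3), we find

$$L=\begin{pmatrix}|K|S\cos^2q&\mp\sin p\sin q\\ \mp\sin p\sin q&|K|S\sin^2q\end{pmatrix},\qquad \operatorname{tr}L=|K|S,\qquad \det L=\sin^2q\,\cos2p.$$

By (b), the wave is stable if and only if $S>0$ and $0\le p\le\pi/4$.

Along this branch, $\cos^2p=K^2S^2(1+S)/2$ and $E=\sin2p/(2|K|S)$. Since $S<1$, the branch is nonempty exactly when $|K|>1/\sqrt2$, and $E$ increases as $S$ decreases. It starts at $E=\sqrt{\max(0,1-K^2)}$ and ends at $p=\pi/4$, where

$$S=4E^2-1,\qquad 2|K|ES=1.$$

This is the second line of (6). The phase wave, $p=\arcsin E$ and $q=0$, has $L=\operatorname{diag}(\cos p,\cos p-|K|)$. It is stable for $E\le\sqrt{1-K^2}$, which gives the first line.

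The two boundaries meet at $(K,E)=(-1/\sqrt2,1/\sqrt2)$, and $E_-\to\frac12$ as $K\to-\infty$. At $K=-1.2$, Eq. (6) gives $E_-\approx0.642$. The value $0.55$ read from simulations in Ref. [4] therefore does not mark a linear instability of the balanced wave.

*No other splitting does better.* A wave could split unequally, or into more than two parts. Consider any sequence of stable equilibria with $N\to\infty$, $S_+\to0$ and drives tending to $E$. We show that $E\le E_-(K)$. Since $E_->\frac12$, we may assume $E>\frac12$.

Pass to a subsequence along which $S_-$, $\Phi_-$ and the distribution of $(u,v)$ converge. By (b), every point in the support of the limit satisfies

$$\sin p\cos q=E,\qquad \cos p\sin q=-k\sin\eta,\qquad L\ge0,$$

with $h=0$. If $\sin q\equiv0$, the limit is the phase wave and $E\le\sqrt{1-K^2}\le E_-$.

Otherwise $E<1$. Write $s=\sin q$ and $w=\cos^2q$. We have $\det L=\cos^2p-s^2+2kP\cos\eta$. The second equilibrium condition and the identity $\sin2q\cos\eta=\sin\Phi_-+\cos2q\sin\eta$ turn this into

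$$s^2\det L=s^4\cos2p-k^2\sin\Phi_-\sin\eta.$$

The last term averages to zero, and $\cos2p=1-2E^2/w$. Hence

$$0\le\Big\langle\frac{(1-w)^2}{w}\,(w-2E^2)\Big\rangle\le\Big\langle\frac{(1-w)^2}{w}\Big\rangle\big(\langle w\rangle-2E^2\big).$$

The second inequality is Chebyshev's, because $(1-w)^2/w$ is decreasing. Thus $\bar w=\langle w\rangle$ satisfies $2E^2\le\bar w<1$. In particular $E<1/\sqrt2$, which settles the case $|K|\le1/\sqrt2$.

Next, $P>0$ on the support, since $P=0$ would force $R=0$ and so $E=1$. Averaging $L_{22}\ge R^2/P$ gives

$$|K|S_-^2\le\langle\Psi(w)\rangle,\qquad \Psi(w)=\sqrt{w-E^2}-\frac{E^2(1/w-1)}{\sqrt{w-E^2}}=\frac{w^2-E^2}{w\sqrt{w-E^2}}.$$

The function $\Psi$ is concave on $(E^2,1]$, because a product of nonnegative decreasing convex functions is convex. Also $S_-\ge\langle\cos2q\rangle=2\bar w-1>0$. Jensen's inequality therefore yields $|K|\le\Psi(\bar w)/(2\bar w-1)^2$.

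The logarithmic derivative of $\Psi(w)/(2w-1)^2$ is less than $2w/(w^2-E^2)-4/(2w-1)$, which is nonpositive for $w\ge2E^2$. We may thus replace $\bar w$ by $2E^2$ to get

$$|K|\le\frac1{2E(4E^2-1)}.$$

This proves result 1.

### Active async

When $S_\pm=0$, both $u$ and $v$ follow the free equation $\dot u=E-\sin u$. For $E>1$ it is solved by a Möbius map, as in Ref. [12]. Put $\omega=\sqrt{E^2-1}$, $r=E-\omega$ and $\rho=r^2$. Then

$$e^{iu}=ia(z),\qquad e^{iv}=ia(z'),\qquad a(z)=\frac{r+z}{1+rz}=\sum_{m\ge0}a_mz^m,$$

where $a_0=r$ and $a_m=(1-\rho)(-r)^{m-1}$ for $m\ge1$. The points $z$ and $z'=ze^{-i\delta}$ rotate on the unit circle at frequency $\omega$, with a constant lag $\delta$. The average of $\cos(u-v)$ over one period is

$$C(\delta)=\rho+(1-\rho)^2\operatorname{Re}\frac{e^{i\delta}}{1-\rho e^{i\delta}}.$$

It ranges from $C(0)=1$ down to $C(\pi)=(3\rho-1)/(1+\rho)$. This minimum is positive exactly when $E<2/\sqrt3$.

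*Existence.* For $E\ge2/\sqrt3$, choose $\delta_0$ with $C(\delta_0)=0$. Take $\alpha$, $z$ and $\delta$ independent, with $\alpha$ and $z$ uniform and $\delta=\pm\delta_0$ equally likely. This distribution is stationary and has $S_\pm=0$.

*Nonexistence.* For $1/\sqrt2<E<2/\sqrt3$ there are $T,c>0$ such that $\cos(u-v)$ has average at least $c$ over any time $T$ of free motion. For $E>1$ we have just shown this. For $E\le1$, both $u$ and $v$ spend all but a uniformly bounded time in any given neighborhood of the zeros of $E-\sin u$. At those zeros, $\cos(u-v)\ge2E^2-1>0$.

Now suppose a solution of the full model has $S_++S_-\le\epsilon$ for a time $T$. By Grönwall's inequality, each $u_j-v_j$ stays within $|K|\epsilon e^T$ of its free motion. Averaging $\operatorname{Re}W_-$ over this time gives $\epsilon\ge c-|K|\epsilon e^T$. So in every time window of length $T$,

$$\max\,(S_++S_-)\ge\frac{c}{1+|K|e^T}, \tag{10}$$

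for all $N$ and all initial conditions. This is consistent with Ref. [4], which reports large oscillations at $E=0.8$ and $1.1$, and small ones at $E=2$ and $3$.

*Stability.* Let $E\ge\sqrt{3/2}$ and give $\delta$ the density

$$\frac{1-2\gamma\cos\delta}{2\pi},\qquad\gamma=\frac{\rho}{(1-\rho)^2}=\frac1{4\omega^2}\le\frac12.$$

Again $W_+=0$, and $W_-=a_0^2-\gamma a_1^2=0$.

We linearize along free trajectories, in the manner of Ref. [13]. A displacement of $u$ at time $0$ is multiplied by $J=\dot u(t)/\dot u(0)$ at time $t$. Averaging over $\alpha$ decouples $W_+$ from $W_-$, and the symmetry $u\leftrightarrow v$ combines the contributions of $u$ and $v$. Apart from terms set by the initial data,

$$W_+=\tfrac K2\,\chi_+*W_+,\qquad W_-=\tfrac K2\big(\chi_1*W_--\chi_2*\overline{W_-}\big).$$

Here $*$ is convolution in time, and

$$\chi_+=\langle Je^{i(u+v)(t)-i(u+v)(0)}\rangle,\qquad \chi_{1,2}=\operatorname{Re}\langle Je^{i(u-v)(t)\mp i(u-v)(0)}\rangle.$$

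To evaluate these kernels, use $\dot u\,a=\omega z\,da/dz$ and $a/\dot u=(z+2r+\rho/z)/[\omega(1-\rho)]$. With $z$ taken at time $0$, they give the power series

$$J\,a(ze^{i\omega t})\,\overline{a(z)}=e^{i\omega t}+2r(e^{i\omega t}-e^{2i\omega t})z+\cdots,$$

$$J\,a(ze^{i\omega t})\,a(z)=\rho e^{i\omega t}+2r(e^{i\omega t}-\rho e^{2i\omega t})z+\cdots.$$

Higher powers do not contribute. This is because $\langle z^nz'^{\,n'}\rangle$ equals $1$ for $n=n'=0$, equals $-\gamma$ for $n=-n'=\pm1$, and vanishes otherwise. Multiplying by the corresponding series in $z'$ and averaging gives

$$\chi_+=\sum_{m\ge0}(a_m^2+b_m)e^{i(m+1)\omega t},\qquad \chi_1=\sum_{m\ge0}(a_m^2-b_m)\cos(m-1)\omega t,$$

$$\chi_2=-\tau\rho-\rho^2\cos\omega t+\tau\rho^2\cos2\omega t.$$

Here $\tau=2\rho/(1-\rho)$ and $b_m=2r\gamma a_m(a_{m-1}-a_{m+1})$, with $a_{-1}=0$. Explicitly, $b_1=\tau\rho(2-\rho)$, and $b_m=-\tau a_m^2$ for $m\ne1$.

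The condition $\gamma\le\frac12$ is equivalent both to $\tau\le1-\rho$ and to $\rho(3-\rho)\le1-\rho$. The first three cosine coefficients of $\chi_1$ therefore dominate those of $\chi_2$:

$$(1-\rho)^2-\tau\rho(2-\rho)\ge\tau\rho,\qquad(1+\tau)(a_0^2+a_2^2)\ge\rho^2,\qquad(1-\rho^2)\rho^2\ge\tau\rho^2.$$

The kernels $\chi_+$, $\chi_1-\chi_2$ and $\chi_1+\chi_2$ govern $W_+$, $\operatorname{Re}W_-$ and $\operatorname{Im}W_-$, respectively. We have shown that each has the form $\sum_nc_ne^{in\omega t}$ with all $c_n\ge0$. A growing mode $e^{\lambda t}$ corresponds to a root of

$$1=\frac K2\sum_n\frac{c_n}{\lambda-in\omega},\qquad\operatorname{Re}\lambda>0. \tag{11}$$

The sum has positive real part, so there is no root for $K\le0$. For $K>0$, use $\chi_1-\chi_2$, which has $c_0>0$. Its sum is real on $\lambda>0$ and runs from $+\infty$ to $0$, so a root exists. This proves result 2.

### Phase wave

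For $K\ge0$ the phase wave is stable up to $E=\sqrt{1-K^2/4}$, as found in Ref. [4] for $N\to\infty$. Equation (3) gives the same boundary for every $N\ge5$, through the sharp bound $|\langle fe^{2i\alpha}\rangle|^2\le\langle f^2\rangle/2$. We now show that at weak coupling no other equilibrium outlasts it.

Let $0<K\le\frac12$, and let $p_0$ be the argument of $\langle e^{ip}\cos q\rangle$. Since $\langle e^{2i\alpha}\rangle=0$,

$$S_+=|\langle e^{2i\alpha}(e^{2i(p-p_0)}-1)\rangle|\le2\langle|\sin(p-p_0)|\rangle.$$

It follows that $\langle P\rangle^2+E^2\le\langle\cos^2(p-p_0)\rangle\le1-S_+^2/4$. For a stable equilibrium, (4) implies $\langle P\rangle^2\ge K^2(\frac14-S_+^2)$. Therefore

$$E^2\le1-\tfrac14K^2-(\tfrac14-K^2)S_+^2\le1-\tfrac14K^2.$$

For $K<0$, property (b) gives $\langle L_{22}\rangle=\langle P\rangle-|K|S_-^2\ge-O(1/N)$. By (2), every stable equilibrium then satisfies

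$$E^2\le\tfrac12(1+S_-)-K^2S_-^4+O(1/N).$$

When $K^2\le\frac18$, the leading expression increases on $0\le S_-\le1$ and so is at most $1-K^2$. The case $K=0$ is immediate. This proves result 3.

### Sync state

*Lower bound.* Let $K\ge0$ and $E<2/\pi$. In the variables $(u,v)$,

$$H(u,v)=-\tfrac12\langle E(u+v)+\cos u+\cos v\rangle-\frac{K}{4N^2}\sum_{j,l}\cos(x_j-x_l)\cos(\theta_j-\theta_l).$$

The inequality $2AB\le A^2+B^2$ gives $H(u,v)\ge\frac12[H(u,u)+H(v,v)]$. So the minimum of $H$ on the cube $[-\pi,\pi]^{2N}$ is attained at a point $(u^*,u^*)$.

Suppose some $u_j^*=\pm\pi$, and reset $u_j=v_j=0$. This shifts both $x_j$ and $\theta_j$ by $\pi$, which leaves the interaction unchanged. It changes $NH$ by $-2\pm\pi E<0$, contradicting minimality.

The minimizer is therefore interior, and so it is a stable equilibrium. It is also Lyapunov stable, as is every local minimum of an analytic potential [14]. It has $S_-=1$. Wherever $K>2\sqrt{1-E^2}$, Eqs. (2) and (4) force $S_+>0$, so it is a sync state.

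*Upper bound.* We measure how unevenly the pins are spread by the discrepancy

$$D=\sup_I\Big(\frac{\#\{j:2\alpha_j\in I\}}{N}-\frac{|I|}{2\pi}\Big),$$

where $I$ runs over closed arcs of the circle. Evenly spaced pins have $D\le2/N$.

Consider any stable equilibrium with $K>0$ and $E=2/\pi+d$, where $d>0$. We make no assumption about its shape. We show in three steps that $K\ge3.2$ implies $d\le D$.

*Step 1: the mean field is strong.* By (2) and (4),

$$4h^2=K^2S_+^2\ge\tfrac12K^2-K\sqrt{1-4/\pi^2}.$$

For $K\ge3.2$ the right side exceeds $2.65$, whereas $1+16/\pi^2<2.63$. Hence

$$h^2\ge\frac14+\frac4{\pi^2}. \tag{12}$$

This is the only place where $K\ge3.2$ is used.

*Step 2: few swarmalators can feel a large pinning force.* For $d<\sigma\le1$ we have $|E-\sigma|<2/\pi$, so (12) gives $\sqrt{h^2-(E-\sigma)^2}>\frac12$. The function

$$\Xi(\sigma)=\arcsin\frac{E-\sigma}{h}$$

therefore satisfies $|\Xi'|<2$ on this range.

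Take a swarmalator with $F_j>d$. Equation (1) gives $h\sin\xi_j=E-F_j$, so $|2h\cos\xi_j|>1$. By (a), $2h\cos\xi_j\ge-P_j\ge-1$. Hence $\cos\xi_j>0$ and $\xi_j=\Xi(F_j)$ modulo $2\pi$.

We also have $|\sin p_j|\ge F_j$, so $2p_j$ lies within $2\arccos F_j$ of $\pi$ modulo $2\pi$. Since $2\alpha_j=\Phi_++\xi_j-2p_j$, we conclude that $2\alpha_j\in I(F_j)$, where $I(\sigma)$ is the arc with

$$\text{center }\ \Phi_++\Xi(\sigma)-\pi,\qquad\text{half-width }\ 2\arccos\sigma.$$

As $\sigma$ increases, the half-width shrinks at rate at least $2$, while the center moves at rate less than $2$. The arcs are therefore nested, and every swarmalator with $F_j\ge\sigma$ has $2\alpha_j\in I(\sigma)$. Thus

$$\frac{\#\{j:F_j\ge\sigma\}}N\le\frac2\pi\arccos\sigma+D,\qquad d<\sigma\le1. \tag{13}$$

*Step 3: add up the forces.* Using $E=\langle F\rangle\le d+\langle\max(F-d,0)\rangle$ and (13), we obtain

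$$\frac2\pi+d\le d+\frac2\pi\int_d^1\arccos\sigma\,d\sigma+(1-d)D.$$

Now $\int_0^1\arccos\sigma\,d\sigma=1$ and $\frac2\pi\arccos\sigma\ge1-\sigma$. Therefore

$$(1-d)D\ge\frac2\pi\int_0^d\arccos\sigma\,d\sigma\ge d(1-d).$$

Since $d<1$ by (2), we get $d\le D$. This proves (7).

Steps 2 and 3 need only (12). For any $K>0$, the bound $E\le2/\pi+D$ thus holds for every stable equilibrium with $KS_+\ge\sqrt{1+16/\pi^2}\approx1.62$.

## V. Robustness to disordered pinning

The proof of (7) used the even spacing only through $D$. For arbitrary sites $\alpha_j$ and $K\ge3.2$, we therefore have

$$2/\pi\le E_{\rm dep}\le2/\pi+D.$$

For independent uniform sites, $D\to0$ almost surely and $D=O(N^{-1/2})$ in probability, so the limit is again $2/\pi$. The lower bound also survives when $K/N$ is replaced by any symmetric weights $K_{jl}\ge0$. In particular, it holds for local coupling.

Neither (10) nor the upper bound in result 1 used the positions of the pins.

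Split waves with $L>0$ also persist for large $N$, even or odd, provided $\langle e^{2i\alpha}\rangle\to0$. Assign the two wells in equal numbers, up to one swarmalator, and treat $W=(W_+,W_-)\in\mathbb R^4$ as a parameter. On a ball around $W_0=(0,S)$ of radius independent of $N$, the wells vary smoothly and keep $L>0$.

Let $G(W)$ be the resulting average of $M=(e^{i(x+\theta)},e^{i(x-\theta)})$, and let $M'$ be the Jacobian of $M$ with respect to $(p,q)$. Then

$$G'=\tfrac K4\langle M'L^{-1}M'^T\rangle\le0,$$

so $W-G(W)$ is strongly monotone. Since $G(W_0)\to W_0$, this map has a zero near $W_0$ for large $N$. The corresponding equilibrium is stable by (b).

## VI. Discussion

The constant $2/\pi$ has a simple origin. A swarmalator can jump by $\pi$ in both position and phase at no cost in interaction energy. The same freedom produces multistability in oscillators with second-harmonic coupling [15]. The jump releases at most $2$ units of pinning energy over a distance $\pi$. Reading a pinning force as an energy jump per unit distance is familiar from strong-pinning theory [16]. Here we have shown that this ratio is the exact threshold at finite coupling.

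Several questions remain open.

- For $\frac12<K<3.2$ we have not determined $E_{\rm dep}$, because we do not control stable states with $KS_+<1.62$. The constant $3.2$ is not optimized.
- For $K<-1/\sqrt8$, Eq. (6) is sharp among states with $S_+\to0$. We expect it to be the full threshold as $N\to\infty$, but we have not excluded states with $S_+>0$.
- $E_{\rm dep}$ marks the disappearance of stable equilibria. A given initial condition may slide at a smaller drive.
- Our async stability result concerns growing modes of one explicit continuum state. Its nonlinear stability is unproved, as is the chaos reported in Ref. [4].
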